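\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\title[Curves of every genus with many automorphisms]{Curves of every genus with many automorphisms over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve over a finite field and let $S$ be a finite set of closed points of $X$. We prove that every large integer $g$ is the genus of a Galois cover of $X$ in which $S$ splits completely and whose degree is at least a constant times $g$. This gives an analogue over a fixed finite field of the Accola--Maclachlan bound, and a Galois version of Serre's conjecture on curves of every genus with many points. The best previous bound was of order $g/\log g$. The covers are defined by Frobenius equations in the path algebra of a quiver.
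\end{abstract}

\maketitle

\section{Introduction}

This article is about the number of automorphisms that a curve of given genus can have over a fixed finite field. By a curve we mean a smooth, projective and geometrically integral one. Over the complex numbers, Accola \cite{accola} and Maclachlan \cite{maclachlan} showed that in every genus $g\geq 2$ there is a curve with at least $8(g+1)$ automorphisms. Their automorphisms involve roots of unity of order $2g+2$, and so their construction does not work over a fixed finite field $\FF_q$.

A closely related problem concerns rational points. Serre \cite{serre_points} used class field towers to construct a sequence of curves over $\FF_q$ whose number of rational points grows linearly with the genus, and he asked whether this can be done in every genus. His curves are Galois covers of a fixed curve in which some points split completely, so their number of automorphisms grows linearly as well. The genera in such a tower are very sparse. Kresch, Wetherell and Zieve \cite{kwz} reached every genus with abelian covers of $\PP^1$, for which both the degree and the number of rational points have order
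\begin{equation}\label{eq:abelian}
g/\log g.
\end{equation}
By a theorem of Frey, Perret and Stichtenoth \cite{fps}, abelian covers of a fixed curve cannot do better. Ma and Xing \cite{maxing} proved the same for arbitrary abelian groups of automorphisms, and the optimal constants in these upper bounds were recently found by Ma, Xing and Xing \cite{mxx}. Serre's question was answered by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{ehkpwz}, who filled the gaps between the genera of a tower with double covers of its members. The automorphisms are lost in this process, since they need not lift to the double cover.

This leaves open whether the logarithm in \eqref{eq:abelian} can be removed for Galois covers, or even just for automorphism groups over $\FF_q$. As far as we know, \eqref{eq:abelian} has remained the best lower bound valid in every genus for both problems. We show that the logarithm can be removed, over any base curve.

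\begin{thm}\label{thm:main}
Let $X$ be a curve over a finite field $\FF_q$ of characteristic $p$, and let $S$ be a finite set of closed points of $X$. There is a constant $c>0$ with the following property. For every sufficiently large integer $g$ there is a curve $C$ over $\FF_q$ of genus $g$ and a Galois cover $C\to X$ of degree at least $cg$ in which every point of $S$ splits completely. The Galois group can be taken to be the product of a $p$-group and a group of order at most $2$.
\end{thm}

Here Galois means that all deck transformations are defined over $\FF_q$. When $S$ is non-empty, the Weil bound shows that the degree of such a cover is $O(g)$, so the order of growth is optimal. Taking $X=\PP^1$ over $\FF_p$ and letting $S$ be one rational point, we obtain the following.

\begin{cor}
For every prime $p$ there is a constant $c>0$ such that in every sufficiently large genus $g$ some curve $C$ over $\FF_p$ satisfies
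\[
\#\operatorname{Aut}_{\FF_p}(C)\geq cg \qquad\text{and}\qquad \#C(\FF_p)\geq cg .
\]
\end{cor}

Our constants are very small, and they do not improve the numerical bounds of \cite{ehkpwz} for rational points alone.

The difficulty lies in obtaining the exact genus. For a cover with group $G$, the number $2g-2$ is divisible by the greatest common divisor of the indices of the inertia groups in $G$. So we need very large inertia groups, while the degree of the different has to stay $O(|G|)$. We use $p$-group covers which are totally ramified at two places. As in \cite{kwz}, the genus is then a sum of ramification breaks weighted by powers of $p$. The breaks of an abelian cover are integers, which forces them to grow with the degree. Ours are rational numbers in a bounded interval. They are indexed by paths in a quiver, and we can choose many of them freely from a set which is much denser than the set of breaks that we cannot choose. A greedy procedure then produces any prescribed genus. The covers are built on top of a tower with group contained in $\mathrm{SL}_3(\FF_p[[T]])$, which is similar in nature to the towers coming from Drinfeld modules in \cite{elkies} and \cite{bbgs}.

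\section{Ramification breaks}

We collect here the local results that we need. Our reference for ramification groups is \cite[Ch.\,IV]{serre_local}.

Let $F=\FF((\pi))$, where $\FF$ is a finite field of characteristic $p$. We write $\deg$ for minus the valuation on a separable closure of $F$, so that $\deg\pi=-1$. The degree of a vector is the largest degree of a coordinate. Let $E/F$ be a finite Galois extension whose group $G$ is a $p$-group. A \emph{break} of $E/F$ is a real number $u\geq 0$ at which the filtration $G^u$ in the upper numbering jumps. Breaks lie in $\ZZ[1/p]$ and are at least $1$, and a break of a Galois subextension is a break of $E/F$. If $\deg f$ is positive and prime to $p$, then the equation $y^p-y=f$ defines an extension with the single break $\deg f$.

For a set $J=\{u_0<\dots<u_{k-1}\}$ of positive real numbers, put
\[
\Sigma(J)=\sum_{i=0}^{k-1}p^iu_i=\frac1{p-1}\int_0^\infty\bigl(p^k-p^{\#(J\cap(0,s))}\bigr)\,ds .
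\]
If one element $u\in J$ is replaced by a number $u'>u$ outside $J$, then $\Sigma(J)$ increases by
\begin{equation}\label{eq:move}
\int_u^{u'}p^{\#((J\setminus\{u\})\cap(0,s))}\,ds .
\end{equation}

\begin{lem}\label{lem:different}
Suppose that $|G|\leq p^k$ and that $J$ is a set of $k$ breaks of $E/F$. Then $E/F$ is totally ramified of degree $p^k$, and its different exponent is $p^k-1+(p-1)\Sigma(J)$.
\end{lem}

\begin{proof}
The filtration drops by a factor of at least $p$ at each break. Hence $G=G^0$ has order $p^k$ and $[G:G^s]=p^{\#(J\cap(0,s))}$. In the upper numbering, Hilbert's formula for the different exponent reads $|G|-1+\int_0^\infty(|G|-[G:G^s])\,ds$.
\end{proof}

We will find breaks by computing a radius of convergence. Let $\iota\colon F\to F[[\eps]]$ be the substitution $\pi\mapsto\pi(1+\eps)$. The coefficients of $\iota(f)$ have degree at most $\deg f$. If $\deg f$ is prime to $p$, then the coefficient of $\eps$ has degree exactly $\deg f$. By Hensel's lemma, $\iota$ extends uniquely to a homomorphism $E\to E[[\eps]]$ with $\iota(y)\equiv y \bmod \eps$. For $s>0$ let
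\[
\cT_s=\Bigl\{\sum_i a_i\eps^i\in E[[\eps]] \Bigm| \deg a_i-is\to-\infty\Bigr\}.
\]
This ring contains $\iota(F)$, and it is complete for the Gauss degree $\deg_s=\max_i(\deg a_i-is)$. The next lemma is a form of the well-known geometric description of the upper numbering, see \cite{abbes_saito}.

\begin{lem}\label{lem:radius}
For $s>0$, we have $\iota(E)\subseteq\cT_s$ if and only if $s$ is larger than every break of $E/F$.
\end{lem}

\begin{proof}
After enlarging $\FF$ we may assume that $E/F$ is totally ramified, and also that $E\neq F$. Let $u$ be the largest break, let $\tau$ be a uniformizer of $E$ and write $\pi=\phi(\tau)$ with $\phi$ a power series over $\FF$. The series
\[
\Phi(z)=\phi(\tau(1+z))/\pi-1\in\mathcal{O}_E[[z]]
\]
is congruent to $z^{|G|}$ modulo $\tau$, and it vanishes at the points $z_\sigma=\sigma(\tau)/\tau-1$ for $\sigma\in G$. By Weierstrass preparation it is a unit times $\prod_\sigma(z-z_\sigma)$. Let $\lambda$ be one of the non-zero $z_\sigma$ of least degree and put $\mu=\lambda\prod_{\sigma\neq1}z_\sigma$. By \cite[Ch.\,IV, \S3, Lem.\,3]{serre_local} we have $\deg\mu=-u$.

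The series $\Psi(z)=\Phi(\lambda z)/\mu$ has integral coefficients, its linear coefficient is a unit, and its reduction is a polynomial of degree at least $2$. So its compositional inverse $\Psi^{-1}$ has integral coefficients, and infinitely many of them are units. Therefore
\[
\iota(\tau)=\tau\bigl(1+\lambda\Psi^{-1}(\eps/\mu)\bigr)
\]
lies in $\cT_s$ exactly when $s>u$. The lemma follows since $E=F[\tau]$.
\end{proof}

Now let $\cA$ be a finite $\FF_p$-algebra with a nilpotent two-sided ideal $\fn$, and let $M\in1+\fn\otimes F$. A superscript $(p)$ means that all coordinates with respect to an $\FF_p$-basis of $\cA$ are raised to the power $p$. Let $Y\in1+\fn\otimes F^{\mathrm{sep}}$ be a solution of $Y^{(p)}=MY$ and let $E$ be the extension of $F$ generated by its coordinates. Then $E/F$ is Galois, and $\sigma\mapsto Y^{-1}\sigma(Y)$ embeds its group in $1+\fn$. Put
\[
A=Y^{-1}M^{-1}\iota(M)\,Y=1+\sum_{i\geq1}A_i\eps^i .
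\]
The degrees of the $A_i$ are bounded above. The idea that the linear term $A_1$ governs the ramification is due to Abrashkin \cite{abrashkin} and Imai \cite{imai}. The following simple version suffices for us.

\begin{lem}\label{lem:topbreak}
Let $u>0$ and suppose that $\deg A_i\leq iu$ for all $i\geq1$. Then no break of $E/F$ exceeds $u$. If equality holds for $i=1$ and for no other $i$, then $u$ is a break.
\end{lem}

\begin{proof}
Put $W=Y^{-1}\iota(Y)$, so that $W^{(p)}=AW$ and $W\equiv1\bmod\eps$. We have $\iota(E)\subseteq\cT_s$ if and only if $W$ has coordinates in $\cT_s$. For $s>u$ we have $\deg_s(A-1)<0$, so the product
\[
W=A^{-1}\,(A^{(p)})^{-1}\,(A^{(p^2)})^{-1}\cdots
\]
converges over $\cT_s$. Lemma \ref{lem:radius} gives the first claim.

For the second claim, suppose that $W$ has coordinates in $\cT_u$. From $\deg_uA=0$ we get $p\deg_uW\leq\deg_uW$, and so $\deg_uW\leq0$. Multiply the variable $\eps$ by an element of $E$ of degree $-u$ and reduce to the residue field. This gives an identity of polynomials
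\[
\overline W^{(p)}=(1+\overline A_1\eps)\,\overline W,\qquad \overline A_1\neq0 .
\]
Let $n$ be the least integer such that $\overline A_1$ is non-zero modulo $\fn^{n+1}$. Then $\overline W^{(p)}-\overline W\equiv\overline A_1\eps$ modulo $\fn^{n+1}$. This is impossible, because a polynomial of the form $h^p-h$ never has degree $1$. By Lemma \ref{lem:radius}, $u$ is a break.
\end{proof}

\section{Frobenius equations on a quiver}\label{sec:quiver}

Consider the quiver of Figure \ref{fig:quiver}. It has three \emph{inner} arrows $e_1\colon1\to2$, $e_2\colon2\to3$ and $e_3\colon3\to1$, and finitely many \emph{outer} arrows of two kinds. An arrow of the first kind, denoted by $a$, goes from a vertex of its own to the vertex $3$. An arrow of the second kind, denoted by $b$, goes from the vertex $1$ to a vertex of its own. We compose paths from left to right, and we work in the completed path algebra over $\FF_p$. The coordinate of an element $Y$ at a path $w$ is written $Y_w$. A path is \emph{inner} if all of its arrows are inner.

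\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (v3) at (0,0) {$3$};
\node (v1) at (2.6,0) {$1$};
\node (v2) at (1.3,1.7) {$2$};
\draw[->] (v3) -- node[below] {$e_3$} (v1);
\draw[->] (v1) -- node[above right] {$e_1$} (v2);
\draw[->] (v2) -- node[above left] {$e_2$} (v3);
\foreach \y in {-0.6,0,0.6}{
  \fill (-2,\y) circle (1.5pt);
  \fill (4.6,\y) circle (1.5pt);
  \draw[->] (-1.85,\y) -- (v3);
  \draw[->] (v1) -- (4.45,\y);
}
\node at (-1.1,0.65) {$a$};
\node at (3.7,0.7) {$b$};
\end{tikzpicture}
\caption{The quiver, with three outer arrows of each kind}
\label{fig:quiver}
\end{figure}

Put $Q=p^6$ and let $D$ be a positive integer prime to $p$. Take $t\in F$ of degree $D$ and set
\[
f_{e_1}=t^{Q(p+1)},\qquad f_{e_2}=t^{Q(2p+1)},\qquad f_{e_3}=t .
\]
For each outer arrow $e$, let $f_e$ be the $Q$-th power of an element of $F$ of positive degree. For every arrow write $\deg f_e=D\kappa(e)$, and extend $\kappa$ additively to paths. Define
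\[
M=\Bigl(1+\sum_{e\text{ outer}}f_e\,e\Bigr)(1+f_{e_1}e_1)(1+f_{e_2}e_2)(1+f_{e_3}e_3).
\]
The non-trivial paths occurring in $M$ are the arrows together with $ae_3$, $e_1e_2$, $e_2e_3$ and $e_1e_2e_3$. Those occurring in $M^{-1}$ are the arrows together with $e_3e_1$ and $e_3b$. In both cases the coefficient of such a path is, up to sign, the product of the $f_e$ along it.

Fix a solution of $Y^{(p)}=MY$ whose coordinates at the trivial paths are $1$, and put $Z=Y^{-1}$. In coordinates, the equation is the system of Artin--Schreier equations
\begin{equation}\label{eq:AS}
Y_w^p-Y_w=\sum_{\substack{w=w'w''\\ w'\text{ non-trivial}}}M_{w'}Y_{w''} .
\end{equation}
Call a finite set $\Pi$ of non-trivial paths \emph{closed} if it contains all non-trivial subpaths of its members. The non-trivial paths outside $\Pi$ then span an ideal. So the $Y_w$ with $w\in\Pi$ generate a Galois $p$-extension, to which Lemma \ref{lem:topbreak} applies.

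Cut a path $w$ from left to right into blocks which occur in $M$, making each block as long as possible. Give an arrow $e$ in the $i$-th block the weight $\kappa(e)p^{-i}$, and let $y(w)$ be the total weight. Define $z(w)$ in the same way, but cutting from right to left into blocks which occur in $M^{-1}$.

\begin{lem}\label{lem:degrees}
We have $\deg Y_w=Dy(w)$ and $\deg Z_w=Dz(w)$ for every path $w$.
\end{lem}

\begin{proof}
We prove the first formula by induction on the length of $w$, together with the inequality $y(w)\leq\kappa(e)/p+y(w^-)$, where $w=ew^-$. A non-zero term on the right of \eqref{eq:AS} has degree $D(\kappa(w')+y(w''))$. By the inequality for shorter paths, this increases strictly with the length of $w'$. So the term with the longest $w'$ dominates, and it has degree $Dp\,y(w)>0$. This proves the formula. Removing $e$ from this longest $w'$ leaves a path which is trivial or occurs in $M$. Hence $p\,y(w)\leq\kappa(e)+p\,y(w^-)$, which is the inequality. The proof for $Z$ is the mirror image, starting from $Z^{(p)}=ZM^{-1}$.
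\end{proof}

Define the following constants, which depend only on $p$:
\[
\theta=\frac{p\,\kappa(e_2)+\kappa(e_3e_1)}{p^2-1},\qquad \theta'=\frac{\kappa(e_1e_2e_3)}{p-1},\qquad \Theta=\theta+1+\theta' .
\]
Both $\theta$ and $\theta'$ exceed $2p^6$. For a path $w$ ending at $3$, and for a path $w$ starting at $1$, we have respectively
\[
\theta-z(we_3e_1e_2)=\frac{\theta-z(w)}{p^2},\qquad \theta'-y(e_1e_2e_3w)=\frac{\theta'-y(w)}{p}.
\]
Put $w_j=e_3(e_1e_2e_3)^j$. A path containing $e_3$ can be written uniquely as $w=v\,w_j\,v'$, where $v$ is trivial or one of $e_2$, $e_1e_2$, $a$, and $v'$ is trivial or one of $e_1$, $e_1e_2$, $b$. We call $j$ the \emph{level} of $w$. Paths which do not contain $e_3$ are given level $0$. Put
\[
\alpha(v)=\theta-z(v),\qquad\beta(v')=\theta'-y(v').
\]
These numbers are positive when $v$ and $v'$ are inner, while $\alpha(a)=\theta-\kappa(a)/p$ and $\beta(b)=\theta'-\kappa(b)/p$.

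\begin{defn}
For a path $w=v\,w_j\,v'$ we define
\begin{equation}\label{eq:u}
\begin{split}
u(w)&=\max_{w=w'e_3w''}\bigl(z(w')+1+y(w'')\bigr)\\
&=\Theta-\min_{0\leq i\leq j}\bigl(\alpha(v)p^{-2i}+\beta(v')p^{i-j}\bigr).
\end{split}
\end{equation}
We call $w$ \emph{regular} if the minimum is attained at only one $i$.
\end{defn}

Adding an arrow at either end of $w$ strictly increases $u(w)$, since for each factorization $w'e_3w''$ the old arrows keep their weights. If $\alpha(v)$ and $\beta(v')$ are positive, then the expression to be minimized is strictly convex in $i$. In that case $w$ is regular unless two consecutive values agree, which forces
\begin{equation}\label{eq:tie}
(p+1)\,\alpha(v)/\beta(v')\in p^{\ZZ}.
\end{equation}
In particular $w_j$ is regular, because $(p+1)\theta/\theta'$ lies strictly between $1$ and $p$.

\begin{lem}\label{lem:pathbreak}
Let $w$ be a regular path. The extension defined by the subpaths of $w$ has largest break $Du(w)$. All breaks of the extension defined by the proper subpaths of $w$ are smaller.
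\end{lem}

\begin{proof}
We work in the quotient algebra defined by the subpaths of $w$. All factors of $M$ except the last have coordinates which are $Q$-th powers, so $\iota$ fixes them modulo $\eps^Q$. Hence
\[
A\equiv1+(\iota(t)-t)\,Ze_3Y \mod \eps^Q .
\]
By Lemma \ref{lem:degrees}, for $1\leq i<Q$ the coordinate of $A_i$ at a path $w'$ has degree at most $Du(w')$, and it vanishes if $w'$ does not contain $e_3$. Since $w$ is regular and $p\nmid D$, the coordinate of $A_1$ at $w$ has degree exactly $Du(w)$.

Let $h$ be the largest value of $\kappa$ on an arrow of $w$. Blocks have at most three arrows for $M$ and at most two for $M^{-1}$. So $M$ and $Y$ have degree at most $3Dh$, while $M^{-1}$ and $Z$ have degree at most $2Dh$. Thus $\deg A_i\leq10Dh$ for all $i$. On the other hand, every arrow of $w$ other than $e_3$ lies in the first or second block next to some $e_3$, which gives $u(w)\geq h/p^2$. As $Q>10p^2$, we get $\deg A_i<iDu(w)$ for $i\geq Q$. Both claims now follow from Lemma \ref{lem:topbreak}. For the second one we apply it to the proper subpaths, with a number slightly smaller than $Du(w)$.
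\end{proof}

The coordinates $Y_w$ at inner paths satisfy algebraic relations, and we treat them separately. Their equations are defined over $\FF_p(t)$. Let $K_N$ be the extension of $\FF_p(t)$ defined by the inner paths of level at most $N$. Put $u_j=u(w_j)$, so that $1=u_0<u_1<\cdots$ and $u_j\to\Theta$.

\begin{lem}\label{lem:inner}
The extension $K_N/\FF_p(t)$ is totally ramified at $t=\infty$, and the number of its breaks there is $\log_p[K_N:\FF_p(t)]$. For $1\leq j\leq N$, at most $9(N-j)+15$ of these breaks are $\geq u_j$. The union $J_0$ over all $N$ of these sets of breaks lies in $[1,\Theta)$, and it has at most $42$ elements in each interval $[u_j,u_{j+1})$.
\end{lem}

\begin{proof}
Embed the inner path algebra in the $3\times3$ matrices over $\FF_p[[T]]$ by sending $e_1,e_2,e_3$ to $E_{12},E_{23},TE_{31}$. A path from $s$ to $s'$ of length $3n+s'-s$ goes to $T^nE_{ss'}$. Since $\det M=1$, we have $\det Y\in\FF_p[[T]]$. So the Galois group of $\bigcup_NK_N$ lies in the group $H$ of matrices of determinant $1$ which are upper unitriangular modulo $T$. Let $H_n\subseteq H$ consist of the elements which involve no non-trivial path of length less than $n$. Taking leading terms embeds $H_n/H_{n+1}$ in the span of the three paths of length $n$, and in the subspace of trace zero when $3\mid n$. Commutators correspond to Lie brackets.

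Each of these spaces is spanned by brackets of arrows with the previous space. Indeed, let $w=ew'$ be a path of length at least $2$, with $e$ an arrow. If neither $w$ nor $w'$ is a cycle, then $w=[e,w']$. If $w'$ is a cycle, then $w=[e,w'-w'']$, where $w''$ is the cycle of the same length based at the vertex not on $e$. If $w$ is a cycle, then the elements $[e,w']=ew'-w'e$ span the subspace of trace zero. Hence a closed subgroup of $H$ which surjects onto $H/H_2$ equals $H$. This applies to the inertia group at $\infty$, because the three arrows give Artin--Schreier extensions with the distinct breaks $p+1$, $2p+1$ and $1$. So $K_N$ is totally ramified. As the residue field is $\FF_p$, the filtration drops by exactly $p$ at each break.

Let $j\geq1$. By Lemma \ref{lem:pathbreak} with $D=1$, the elements of $H^{u_j}$ have coordinate zero at all proper non-trivial subpaths of $w_j$, and one of them has coordinate $1$ at $w_j$. These subpaths include all paths of length less than $3j$ and two of the three cycles of length $3j$. With the trace condition we find $H^{u_j}\subseteq H_{3j+1}$. Inner paths of level at most $N$ have length at most $3N+5$, which gives the bound $9(N-j)+15$.

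Moreover, $H^{u_j}$ contains an element with leading term $T^j\xi$, where $\xi=TE_{31}+\lambda E_{12}+\mu E_{23}$ for some $\lambda,\mu\in\FF_p$. This group is normal in $H$ and $[E_{13},[\xi,E_{12}]]=TE_{12}$, so $T^{j+1}E_{12}$ is also the leading term of one of its elements. Further brackets give, in turn, the leading terms
\begin{gather*}
T^nE_{13}\ \ (n\geq j+1),\qquad T^nE_{32},\ T^nE_{23},\ T^nE_{12}\ \ (n\geq j+2),\\
T^nE_{31},\ T^nE_{21}\ \ (n\geq j+3),\qquad T^n(E_{ss}-E_{s's'})\ \ (n\geq j+4).
\end{gather*}
Thus $H^{u_j}\supseteq H_{3j+12}$. For every $j\geq0$ we conclude that
\[
[H^{u_j}:H^{u_{j+1}}]\leq[H_{3j+1}:H_{3j+15}]\leq p^{42}.
\]
Finally $H^{u_j}$ acts trivially on $K_N$ for large $j$, so all breaks are less than $\Theta$.
\end{proof}

\section{Constructing covers of prescribed genus}

We now turn to Theorem \ref{thm:main}. Let $K$ be the function field of $X$ and let $g_X$ be its genus. The proof has five steps.

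\begin{enumerate}
\item Choose the outer arrows and their pole orders at two places, in such a way that the paths we use have distinct breaks.
\item Divide an interval below $\Theta$ into windows. Each window contains few breaks that are imposed on us and many that we are free to choose.
\item Write down a family of covers of the same degree and compute their genera.
\item Make the choices one after the other, so as to reach any large genus in a fixed congruence class.
\item Remove the congruence condition with a double cover of $X$.
\end{enumerate}

The curve $X$ has places of every large degree. Fix two places $P_1,P_2\notin S$ whose degrees $d_1,d_2$ are distinct primes different from $p$. By Riemann--Roch there is an $m_0\geq1$ such that for all $m,m'\geq m_0$ some function in $K$ vanishes on $S$, has poles of order exactly $m$ at $P_1$ and $m'$ at $P_2$, and has no other poles. We say that such a function has \emph{type} $(m,m')$.

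There are three large parameters. First we choose an integer $r\geq100$, depending only on $p$. Then we choose $D$, depending on $X$, $S$ and the choices in Step 1. The last parameter $N$ is a multiple of $6$ which tends to infinity.

\subsection*{Step 1.}
We will apply Section \ref{sec:quiver} to the completions of $K$ at $P_1$ and $P_2$. So every outer arrow needs two numbers $\kappa_1(e)$ and $\kappa_2(e)$, and we write $\alpha_\nu$, $\beta_\nu$ and $u_\nu(w)$ for the resulting quantities at $P_\nu$. We take the following outer arrows, where $\approx$ means equality up to an error less than $r^{-3}$.
\begin{itemize}
\item For each $x\in\frac1r\ZZ\cap[1,4p^2]$, a \emph{fine} arrow $a$ with $\alpha_1(a)=\alpha_2(a)\approx x$.
\item For each $x\in\frac1{r+1}\ZZ\cap[1,4p^2]$, a \emph{fine} arrow $b$ with $\beta_1(b)=\beta_2(b)\approx x$.
\item One \emph{coarse} arrow $a^*$ with $\alpha_1(a^*)\approx1$ and $\alpha_2(a^*)\approx-4$.
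\item For each integer $0\leq n\leq2p^2$, a \emph{coarse} arrow $b_n^*$ with $\beta_1(b_n^*)\approx1$ and $\beta_2(b_n^*)\approx-1-n/(4p^2)$.
\end{itemize}
All $\kappa_\nu(e)$ are then positive. We use the permitted errors as follows. Attach distinct primes $\ell_e>p+1$ to the outer arrows $e$, and require that $\ell_e\kappa_\nu(e)/Q$ is an integer prime to $p\ell_e$ for $\nu=1,2$. This is possible when the primes are large enough.

A \emph{fine path} is a path $aw_jb$ with $a$ and $b$ fine, and a \emph{coarse path} is a path $a^*w_jb_n^*$. A path is \emph{admissible} if it is fine, or coarse, or contains exactly one outer arrow. The only admissible paths without $e_3$ are the outer arrows themselves. For these we put $u_\nu(e)=\kappa_\nu(e)/Q$, which is less than $\Theta-1$.

\begin{lem}\label{lem:distinct}
Let $\nu\in\{1,2\}$. Every admissible path containing $e_3$ is regular at $P_\nu$. The numbers $u_\nu(w)$, for $w$ admissible, are pairwise distinct and lie outside $J_0$. For coarse paths,
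\begin{equation}\label{eq:coarse}
u_2(a^*w_jb_n^*)=\Theta+|\alpha_2(a^*)|+|\beta_2(b_n^*)|\,p^{-j}.
\end{equation}
This number decreases when $j$ increases, whatever the values of $n$. It is less than $\Theta+6$, and larger than $u_2(w)$ for every admissible $w$ which is not coarse.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be the two coefficients in \eqref{eq:u}. If both are positive, then \eqref{eq:tie} fails, because $\alpha/\beta$ has $\ell_e$-adic valuation $\pm1$ for an outer arrow $e$ of the path. If they have opposite signs, then the expression in \eqref{eq:u} is strictly monotone in $i$. Both are negative only for a coarse path at $P_2$. In that case $|\alpha|p^{-2i}+|\beta|p^{i-j}$ is larger than $3$ for $i=0$ and smaller than $3$ for $i\geq1$. This proves regularity and \eqref{eq:coarse}. The claims following \eqref{eq:coarse} are clear from \eqref{eq:u} and the fact that $0.9<|\beta_2(b_n^*)|<1.6$.

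The prime $\ell_e$ divides the denominator of $u_\nu(w)$ exactly when $w$ contains $e$. Since $J_0\subseteq\ZZ[1/p]$, it remains to compare paths with the same outer arrows. Paths with one given outer arrow are totally ordered by inclusion, and $u_\nu$ is strictly increasing on them. Paths with two given outer arrows are determined by their level, and $u_\nu$ is strictly monotone in the level by \eqref{eq:u} and \eqref{eq:coarse}.
\end{proof}

\subsection*{Step 2.}
Let $\cF_\nu$ be the union of $J_0$ and the set of all $u_\nu(w)$ with $w$ admissible but not fine. It does not depend on $D$ or $N$. By \eqref{eq:u} and Lemma \ref{lem:inner}, it has only finitely many elements below $\Theta-1$. For a fine path we have $u_1(w)=u_2(w)$, and we write $u(w)$ for this number. Put $\rho=1-1/r$ and define the \emph{windows}
\[
I_i=[\Theta-\rho^i,\ \Theta-\rho^{i+1}),\qquad i\geq0 .
\]
The window $I_i$ has length $|I_i|=\rho^i/r$. Let $i_N$ be the largest $i$ with $\rho^{i+1}\geq6p^{-2N/3}$.

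\begin{lem}\label{lem:windows}
There is a constant $B$, depending only on $p$ and not on $r$, such that each window contains at most $B$ elements of $\cF_1\cup\cF_2$. If $i\leq i_N$, then every point of $I_i$ lies within distance $|I_i|/r$ of $u(w)$ for some fine path $w$ of level at most $N$.
\end{lem}

\begin{proof}
In this proof, implied constants depend only on $p$. Write
\[
\delta_j(\alpha,\beta)=\min_{0\leq s\leq j}(\alpha p^{-2s}+\beta p^{s-j}).
\]
The positive values of $\alpha_\nu$ and $\beta_\nu$ lie in a compact subset of $(0,\infty)$ which depends only on $p$. For such $\alpha$ and $\beta$ the minimum is attained at $s=j/3+O(1)$. It follows that
\begin{equation}\label{eq:defect}
\delta_j(\alpha,\beta)\asymp p^{-2j/3},
\end{equation}
and that for $\alpha'>\alpha$ we have $\delta_j(\alpha',\beta)-\delta_j(\alpha,\beta)\gg(\alpha'-\alpha)p^{-2j/3}$. The same holds in the variable $\beta$.

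Fix a window $I_i$. By \eqref{eq:defect} it meets $O(1)$ of the intervals in Lemma \ref{lem:inner}, so it contains $O(1)$ elements of $J_0$. Next consider paths with $\alpha,\beta>0$. Only the $O(1)$ levels $j$ with $p^{-2j/3}\asymp\rho^i$ can contribute. Each level has $O(1)$ admissible paths involving a coarse arrow. For paths with one fine arrow, fix the level and the inner end of the path. As the fine arrow varies, the values $u_\nu(w)$ are spaced $\gg p^{-2j/3}/r\asymp|I_i|$ apart, so $O(1)$ of them lie in $I_i$. Finally, a path with $\alpha<0$ or $\beta<0$ involves a coarse arrow, and it has $u_2(w)>\Theta$ unless its level is $O(1)$. This proves the first claim.

Write a point of $I_i$ as $\Theta-xp^{-2s}$ with $6\leq x\leq6p^2$ and $0\leq s\leq N/3$. Let $x'\in[6,6p^2]$ be a multiple of $1/(r(r+1))$ with $|x-x'|\leq r^{-2}$. Among the $r$ multiples $\alpha$ of $1/r$ in $(x'/2-1,x'/2]$, there is one for which $\beta=x'-\alpha$ is a multiple of $1/(r+1)$. Let $a$ and $b$ be the fine arrows attached to $\alpha$ and $\beta$. Since $1/2\leq\alpha/\beta\leq1$, a comparison with the two neighbouring indices shows that the minimum in \eqref{eq:u} for the path $aw_{3s}b$ is attained at the index $s$. So
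\[
u(aw_{3s}b)=\Theta-(\alpha_1(a)+\beta_1(b))\,p^{-2s}.
\]
The distance from this number to the given point is at most $(r^{-2}+2r^{-3})p^{-2s}$, which is at most $\rho^i/r^2$.
\end{proof}

From now on we fix $r\geq\max(100,4p^{2B+1})$, together with the choices of Step 1.

\subsection*{Step 3.}
Let $D$ be a large multiple of $\prod_e\ell_e$ which is prime to $p$. Let $t\in K$ have type $(D,D)$. For an outer arrow $e$, let $f_e$ be the $Q$-th power of a function of type $(D\kappa_1(e)/Q,\,D\kappa_2(e)/Q)$. This defines $M$ over $K$, and we fix a solution $Y$ over a separable closure of $K$. We also fix an integer $m_4$ prime to $p$ with $\Theta<m_4/D<\Theta+1$.

A member of our family of covers is specified by the following data, in which all $m_i$ are integers prime to $p$ and at least $m_0$.
\begin{enumerate}
\item[(a)] An integer $m_5$ with $m_5/D>\Theta+6$.
\item[(b)] For each $0\leq j\leq N/2$, a coarse path $a^*w_jb^*_{n_j}$.
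\item[(c)] For each $1\leq i\leq i_N$, a fine path $w$ of level at most $N$ with $u(w)\in I_i$.
\item[(d)] An integer $m_3$ with $m_3/D\in I_0\setminus(\cF_1\cup\cF_2)$.
\item[(e)] Integers $m_1,m_2$ such that $m_1/D$ and $m_2/D$ are less than $\min(\cF_1\cup\cF_2)$.
\end{enumerate}
Let $\Pi$ consist of the paths chosen in (b) and (c), and of all non-trivial paths of level at most $N$ with at most one outer arrow. This set is closed. Let $L$ be the extension of $K$ generated by the $Y_w$ for $w\in\Pi$ and by the roots of three equations $x^p-x=h$, where the functions $h$ have types
\[
(m_1,m_2),\qquad(m_3,m_3),\qquad(m_4,m_5).
\]
Then $L/K$ is a Galois $p$-extension, unramified outside $P_1$ and $P_2$. The functions $f_e$ and $h$ vanish on $S$, so above a point of $S$ all of our equations reduce to $x^p-x=0$. Hence $S$ splits completely.

Let $k$ be the sum of $\log_p[K_N:\FF_p(t)]$, the number of paths in $\Pi$ which are not inner, and $3$. It depends on $N$ but not on the data (a)--(e). It tends to infinity with $N$, and it grows by a bounded amount when $N$ increases by $6$. Let $J_\nu$ consist of the breaks of $K_N$ at $\infty$, the numbers $u_\nu(w)$ for the paths $w\in\Pi$ which are not inner, and the pole orders at $P_\nu$ of the three functions $h$ divided by $D$. Put
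\[
\Lambda=d_1\Sigma(J_1)+d_2\Sigma(J_2).
\]

\begin{lem}\label{lem:genus}
The extension $L/K$ has degree $p^k$ and is totally ramified at $P_1$ and $P_2$. It is the function field of a curve over $\FF_q$, whose genus $g_L$ is given by
\begin{equation}\label{eq:genus}
2g_L-2=p^k(2g_X-2)+(d_1+d_2)(p^k-1)+(p-1)D\Lambda .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:AS} we have $[L:K]\leq p^k$. By Lemma \ref{lem:distinct} and the conditions on the $m_i$, the set $J_\nu$ has $k$ elements. We claim that $DJ_\nu$ consists of breaks of $L/K$ at $P_\nu$. The completion of $K$ at $P_\nu$ is a tame extension of $\FF_p((1/t))$ with ramification index $D$, so base change to it multiplies the breaks of $K_N$ by $D$. Admissible paths containing $e_3$ are covered by Lemma \ref{lem:pathbreak}. The outer arrows and the functions $h$ give Artin--Schreier extensions of $K$ with the stated breaks. This proves the claim. Now apply Lemma \ref{lem:different} and the Riemann--Hurwitz formula. Total ramification implies that $L$ has constant field $\FF_q$.
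\end{proof}

By Hilbert's formula, the different exponents of a Galois $p$-extension are divisible by $p-1$. So we always have $2g_L\equiv2g_X\bmod p-1$.

\subsection*{Step 4.}
We show that this congruence is the only restriction.

\begin{lem}\label{lem:tuning}
If $D$ is large enough, then there is a constant $c_0$ such that the following holds for all large $N$. Every integer $g\geq c_0p^k$ with $2g\equiv2g_X\bmod p-1$ equals $g_L$ for some choice of the data \textup{(a)--(e)}.
\end{lem}

\begin{proof}
The numbers $d_1$, $d_2$ and $p$ are pairwise coprime. So we can fix $m_*\geq m_0$ prime to $p$ with the following property: every integer $\geq(d_1+d_2)m_*$, assumed even if $p=2$, is of the form $d_1m_1+d_2m_2$ with $m_1,m_2\geq m_0$ prime to $p$.

We start with $m_1=m_2=m_*$, with all $n_j=0$, and with the smallest permitted values of $m_3$, of $m_5$ and of $u(w)$ in each window. Then $\Lambda\leq(d_1+d_2)(\Theta+7)p^k$, so $g_L\leq c_0p^k$ for some $c_0$ independent of $N$. Let $\Lambda^*$ be the value of $\Lambda$ for which \eqref{eq:genus} gives the genus $g$, and call $R=\Lambda^*-\Lambda$ the \emph{remainder}. It is non-negative, and it will stay so after each of the five adjustments below.

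(a) Raising $m_5$ to the next permitted value increases $\Lambda$ by at most $2d_2p^{k-1}/D$. We raise it as far as $R\geq0$ allows. If $D\geq6p$, this leaves $R\leq d_2p^{k-2}/3$.

(b) By Lemma \ref{lem:distinct}, the largest elements of $J_2$ are $m_5/D$ and then those of the coarse paths, in order of level. So up to a term which is independent of the $n_j$,
\[
\Sigma(J_2)=\sum_{j=0}^{N/2}p^{k-2-2j}\,|\beta_2(b^*_{n_j})| .
\]
As $n_j$ runs from $0$ to $2p^2$, this sum grows by at least $p^{k-2-2j}/3$ in total, in steps of at most $p^{k-4-2j}/3$. Choosing $n_0,n_1,\dots$ greedily, we can therefore increase $d_2\Sigma(J_2)$ by any prescribed amount in $[0,R]$, up to a shortfall of at most $d_2p^{k-N}$.

These choices also change $J_1$. By \eqref{eq:defect}, a coarse path of level at most $N/2$ has $\Theta-u_1(w)\gg p^{-N/3}$. A path with one fine arrow and of level between $3N/4$ and $N$ has $\Theta-u_1(w)\ll p^{-N/2}$, and there are more than $N$ of these. So for large $N$, the $N$ largest elements of $J_1$ do not depend on the $n_j$. Hence $d_1\Sigma(J_1)$ changes by at most $\Delta=d_1\Theta p^{k-N}$ in absolute value. If $R\leq\Delta$ we do nothing, and otherwise we prescribe the amount $R-\Delta$. In both cases we end with
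\begin{equation}\label{eq:afterb}
0\leq R\leq(2d_1\Theta+d_2)\,p^{k-N}.
\end{equation}

(c) Let $k_{\nu,i}$ be the number of elements of $J_\nu$ below $I_i$, and put
\[
\omega_i=d_1p^{k_{1,i}}+d_2p^{k_{2,i}} .
\]
This does not depend on the data (c)--(e). By Lemma \ref{lem:windows} we have $\omega_i\leq p^{B+1}\omega_{i-1}$. By \eqref{eq:move}, moving the chosen element of $I_i$ up by a distance $x$ increases $\Lambda$ by an amount between $\omega_ix$ and $p^B\omega_ix$. So for $1\leq i\leq i_N$, Lemma \ref{lem:windows} shows that the choices in $I_i$ allow a total increase of at least $\omega_i|I_i|/2$, in steps of at most
\begin{equation}\label{eq:step}
p^B\omega_i\,\frac{2|I_i|}{r}\ \leq\ \frac{2p^{2B+1}}{r}\,\omega_{i-1}|I_{i-1}|\ \leq\ \frac12\,\omega_{i-1}|I_{i-1}| .
\end{equation}
We have $\rho^{i_N}\asymp p^{-2N/3}$. By \eqref{eq:defect} and Lemma \ref{lem:inner}, the number of elements of $J_1$ in or above $I_{i_N}$ is bounded independently of $N$. Thus $\omega_{i_N}|I_{i_N}|\gg p^{k-2N/3}$, with a constant independent of $N$. For large $N$, \eqref{eq:afterb} now gives $R\leq\omega_{i_N}|I_{i_N}|/2$. For $i=i_N,\dots,1$ in turn, raise the choice in $I_i$ as far as $R\geq0$ allows. By \eqref{eq:step} and induction, we end with $R\leq\omega_0|I_0|/2$.

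(d) Any $2B+2$ consecutive integers in $DI_0$ include a permitted value of $m_3$. So for large $D$, raising $m_3$ allows a total increase of at least $\omega_0|I_0|/2$, in steps of at most $p^B\omega_0(2B+2)/D$. We raise it as far as $R\geq0$ allows. Since $\cF_1\cup\cF_2$ has finitely many elements below $I_0$, the number $\omega_0$ is bounded independently of both $D$ and $N$. We are left with $0\leq DR\leq c_1$, where $c_1$ is independent of $D$ and $N$.

(e) Let $g_L$ be the genus for the current data. By \eqref{eq:genus} we have $DR=(2g-2g_L)/(p-1)$. This is an integer, and it is even if $p=2$. So we can write
\[
(d_1+d_2)m_*+DR=d_1m_1+d_2m_2
\]
with $m_1,m_2\geq m_0$ prime to $p$. These integers are bounded independently of $D$ and $N$, so they are permitted when $D$ is large. The number $m_\nu/D$ is the smallest element of $J_\nu$ and has coefficient $1$ in $\Sigma(J_\nu)$. Passing to these values of $m_1$ and $m_2$ therefore increases $\Lambda$ by exactly $R$, and we obtain $g_L=g$.
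\end{proof}

\subsection*{Step 5.}
Fix $D$ as in Lemma \ref{lem:tuning}, and recall that the values of $k$ tend to infinity with bounded gaps. For $p=2$ and $p=3$ the congruence in that lemma is automatic. Given a large $g$, we take the largest available $k$ with $c_0p^k\leq g$. Then $p^k\gg g$, and Theorem \ref{thm:main} follows in these cases.

Suppose that $p\geq5$. Fix a divisor $\mathfrak{d}$ of degree $1$ on $X$ with support outside $S$. By the Chebotarev density theorem \cite[Ch.\,9]{rosen}, every ray class modulo $S$ of sufficiently large degree contains a place. So for every large $n$ there is a place $P\notin S\cup\{P_1,P_2\}$ of degree $2n$ and a function $\phi$ with divisor $P-2n\mathfrak{d}$ which takes the value $1$ on $S$. Adjoining $\sqrt\phi$ gives a double cover $X_n\to X$ which is branched only at $P$ and in which $S$ splits completely. Fix such covers for $p-1$ consecutive values of $n$.

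Given a large $g$, pick among these the value $n$ with $g+1-n\equiv2g_X\bmod p-1$. Take the largest available $k$ with $(2c_0+n)p^k\leq g$, so that again $p^k\gg g$. Define $g'$ by
\[
2g'=g+1-np^k .
\]
The right hand side is congruent to $2g_X$ modulo the even number $p-1$. So $g'$ is an integer, and $g'\geq c_0p^k$. Lemma \ref{lem:tuning} provides a Galois cover $C'\to X$ of degree $p^k$ and genus $g'$, in which $S$ splits completely. Put $C=C'\times_XX_n$. The two covers have coprime degrees and disjoint branch loci, so $C$ is a curve. It is Galois over $X$ of degree $2p^k$, and $S$ splits completely in it. The double cover $C\to C'$ has a branch divisor of degree $2np^k$, so the genus of $C$ is
\[
2g'-1+np^k=g .
\]
This finishes the proof of Theorem \ref{thm:main}. \qed

\end{document}
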